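\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
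\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectral gap for affine actions on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group of affine homeomorphisms of a translation surface acts with spectral gap if and only if it is non-amenable. This confirms a conjecture of Arzhantseva, Kielak, de Laat, and Sawicki. In genus $g$, the gap is bounded below by an absolute constant on a subspace of codimension $g-1$, and this codimension is optimal. We also compute the essential spectrum of all averaging operators and decide when the gap is best possible. For the affine group of a lattice surface of genus $g>1$, this happens only for the Eierlegende Wollmilchsau and the Ornithorynque.
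\end{abstract}

\maketitle

\section{Introduction}

Measure-preserving actions with spectral gap produce expander graphs \cite{GG,Vig} and satisfy strong ergodic theorems \cite{FS}, but they are hard to find on a prescribed manifold. On surfaces of genus $g>1$, the first examples are due to Arzhantseva, Kielak, de Laat, and Sawicki \cite{AKLS}.

Let $\Sigma$ be a closed connected translation surface of genus $g\ge1$ and area $1$. Let $\Aff^+(\Sigma)$ be its group of orientation-preserving affine homeomorphisms, and let $D\colon\Aff^+(\Sigma)\to\SL_2(\R)$ be the derivative. We write $\pi(\gamma)f=\gamma.f=f\circ\gamma^{-1}$ for the Koopman representation on $L^2(\Sigma)$, and $\pi_0$ for its restriction to the space $L^2_0(\Sigma)$ of functions of mean zero.

\begin{defn}[Spectral gap]
For a finite set $S\subseteq\Aff^+(\Sigma)$, put
\[
\kappa(S)=\inf\Big\{\max_{s\in S}\|s.f-f\| : f\in L^2_0(\Sigma),\ \|f\|=1\Big\}.
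\]
The group generated by $S$ acts with \emph{spectral gap} if $\kappa(S)>0$.
\end{defn}

The main theorem of \cite{AKLS} states that on every origami surface, a free group generated by two multi-twists acts with spectral gap. The proof lifts the gap from the torus along a branched covering. The authors conjectured that $\Aff^+(\Sigma)$ acts with spectral gap on every translation surface for which it is finitely generated and not virtually cyclic. When the Veech group $D(\Aff^+(\Sigma))$ is a lattice, Judge and Southerland \cite{JS} have since deduced from the work of Avila and Gou\"ezel \cite{AG} that the induced action of $\SL_2(\R)$ has spectral gap. By a standard argument, this gives the conjecture for lattice surfaces.

In this article, we prove the conjecture in general, for all subgroups, and uniformly in the generating set.

\begin{thmA}\label{A}
Let $\Sigma$ be any translation surface and let $\Gamma\le\Aff^+(\Sigma)$ be finitely generated. Then $\Gamma$ acts on $\Sigma$ with spectral gap if and only if $\Gamma$ is non-amenable. Moreover, there is $\kappa_\Gamma>0$ such that $\kappa(S)\ge\kappa_\Gamma$ for every finite $S\subseteq\Gamma$ that generates a non-amenable subgroup.
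\end{thmA}

For $g>1$, the amenable subgroups of $\Aff^+(\Sigma)$ are the virtually cyclic ones, so Theorem~\ref{A} contains the conjecture. The group $\Gamma$ may have infinite covolume and need not contain a multi-twist. For $g=1$, the first assertion is a special case of a theorem of Bekka and Guivarc'h \cite{BG}. Finite generation of $\Gamma$ cannot be dropped from the second assertion; see Proposition~\ref{infgen}.

The expanders of \cite{AKLS}, whose terminology we use in the next statement, now exist in the same generality.

\begin{corA}\label{B}
If $\Gamma\le\Aff^+(\Sigma)$ is finitely generated and non-amenable, then the warped cone $\mathcal O_\Gamma\Sigma$ is uniformly quasi-isometric to an expander. This expander does not embed coarsely into any Selberg-type expander.
\end{corA}

One may hope for a gap that does not depend on $\Sigma$ at all. This fails even for origamis of a fixed genus $g>1$, but only in $g-1$ dimensions. Each point $z$ of the Teichm\"uller disc $\HH$ of $\Sigma$ gives a Riemann surface $\Sigma_z$ with a holomorphic $1$-form $\omega_z$. Let
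\[
E_z=\{h/\omega_z : h\text{ is a holomorphic $1$-form on }\Sigma_z\}\subseteq L^2(\Sigma).
\]
This space has dimension $g$ and contains the constants. We denote its complex conjugate by $\ol E_z$.

\begin{thmA}\label{C}
Let $\Sigma$ be any translation surface of genus $g$, and let $S\subseteq\Aff^+(\Sigma)$ be a finite set generating a non-amenable group. Then there is $z\in\HH$ such that for all $f\in L^2(\Sigma)$,
\begin{equation}\label{main}
\dist(f,E_z)^2+\dist(f,\ol E_z)^2\le10^{10}\max_{s\in S}\|s.f-f\|^2.
\end{equation}
In particular, $\max_{s\in S}\|s.f-f\|\ge10^{-5}\|f\|$ on a subspace of codimension $g-1$ in $L^2_0(\Sigma)$. For every $g>1$, this last statement becomes false if the codimension is lowered, even if $10^{-5}$ is replaced by a positive constant depending on $g$.
\end{thmA}

We have not tried to optimise the constant.

\smallskip

In the second part of the article, we compare the gap with the best possible one. Let $\lambda$ denote the left regular representation. For $\mu\in\C[\Gamma]$, we write $\pi(\mu)=\sum_\gamma\mu(\gamma)\pi(\gamma)$, and similarly for other representations. One always has $\|\pi_0(\mu)\|\ge\|\lambda(\mu)\|$.

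\begin{defn}[Ramanujan action]
The action of $\Gamma$ on $\Sigma$ is \emph{Ramanujan} if $\|\pi_0(\mu)\|=\|\lambda(\mu)\|$ for every finitely supported symmetric probability measure $\mu$ on $\Gamma$.
\end{defn}

The action of $\SL_2(\Z)$ on the torus is Ramanujan; see \cite{FS,Fin}. In higher genus, the equality always holds modulo compact operators.

\begin{thmA}\label{D}
Let $g>1$ and $\mu\in\C[\Aff^+(\Sigma)]$.
\begin{enumerate}[(i)]
\item The essential norm and the essential spectrum of $\pi_0(\mu)$ are the norm and the spectrum of $\lambda(\mu)$.
\item The closed span $\cK$ of all the spaces $E_z$ and $\ol E_z$ is invariant, and the norm of $\pi(\mu)$ on $\cK^\perp$ is at most $\|\lambda(\mu)\|$.
\end{enumerate}
\end{thmA}

The remaining part $\cK$ is governed by cohomology, and this leads to an exact formula for $\|\pi_0(\mu)\|$ in Corollary~\ref{formula}. Let $V\subseteq H^1(\Sigma;\C)$ be the symplectic complement of the classes of $dx$ and $dy$. For a finitely generated group $\Gamma\le\Aff^+(\Sigma)$ with word length $|\cdot|$, and any choice of norms, put
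\[
W_\Gamma(n)=\sum_{|\gamma|\le n}\frac{\|\gamma^*|_V\|^2}{\|D\gamma\|^2}.
\]

\begin{thmA}\label{E}
Let $g>1$ and let $\Gamma\le\Aff^+(\Sigma)$ be finitely generated. The action of $\Gamma$ is Ramanujan if and only if $W_\Gamma$ grows at most polynomially. If $D(\Gamma)$ is a lattice, this is the case if and only if $\Sigma$ lies in the $\GL_2^+(\R)$-orbit of the Eierlegende Wollmilchsau or of the Ornithorynque.
\end{thmA}

These two surfaces are origamis of genus $3$ and $4$. The last assertion relies on the classification of Shimura--Teichm\"uller curves by M\"oller \cite{Mol} and Aulicino--Norton \cite{AN}.

Our proofs use the Cauchy--Riemann operators of $\Sigma$ in place of the Fourier transform. These operators, the spaces $E_z$, and the partial isometry of Section~\ref{ess} were introduced into the subject by Forni \cite{For97,For02}. The main new ingredient is a monotonicity formula along Teichm\"uller geodesics, Lemma~\ref{mono}. Theorem~\ref{D}(i) is related in spirit to the essential spectral gap of DeWitt and Dolgopyat for coexpanding diffeomorphisms \cite{DD}; see also \cite{DDZ}. Their results do not apply here, since affine maps are in general not smooth at the cone points.

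\section{Preliminaries}

\subsection{Affine groups}
The image of $D$ is discrete and not cocompact. Its kernel is finite if $g>1$ \cite{Vee}, and abelian if $g=1$. Hence, a subgroup of $\Aff^+(\Sigma)$ is non-amenable if and only if its image is non-elementary. For $g>1$, finitely generated subgroups are virtually free. For standard facts on Fuchsian groups, we refer to \cite{Bea}.

\begin{lem}\label{lower}
Let $\Gamma\le\Aff^+(\Sigma)$ be countable. For $\mu\in\C[\Gamma]$, the essential norm of $\pi(\mu)$ is at least $\|\lambda(\mu)\|$. If $\Gamma$ is amenable, then $\kappa(S)=0$ for all finite $S\subseteq\Gamma$.
\end{lem}

\begin{proof}
A non-trivial affine homeomorphism has a fixed set of measure zero, so some point $x$ has a free orbit. Let $U_j$ be discs shrinking to $x$. For $\xi\in\C[\Gamma]$, put $f_j=|U_j|^{-1/2}\sum_\gamma\xi(\gamma)1_{\gamma U_j}$. Then $f_j\to0$ weakly, and for each $\mu$ we have $\|\pi(\mu)f_j\|=\|\lambda(\mu)\xi\|$ for all large $j$. This gives the first claim. For the second, take $\xi$ almost invariant and subtract from $f_j$ its mean, which tends to $0$.
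\end{proof}

\subsection{The Teichm\"uller disc}
A \emph{frame} is a basis $F=(v,w)$ of $\R^2$ with $\det(v,w)=1$. Let $[F]$ be the Euclidean structure in which $F$ is orthonormal. These structures form the hyperbolic plane $\HH$, with metric $d$ of curvature $-1$, and frames up to sign are its unit tangent vectors. Put
\[
F_t=(e^tv,e^{-t}w),\qquad F^\perp=\Big(\frac{v+w}{\sqrt2},\frac{w-v}{\sqrt2}\Big).
\]
The curve $t\mapsto[F_t]$ is the geodesic tangent to $F$, with speed $2$. The tangent vector $F^\perp$ is orthogonal to $F$ at $[F]$.

The group $\Aff^+(\Sigma)$ acts on frames and on $\HH$ through $D$. The \emph{dilatation} of a hyperbolic matrix is its spectral radius $\ell>1$. If $D\gamma$ is hyperbolic and $F$ is tangent to its axis, then one of $\gamma^{\pm1}$ maps $F$ to $\pm F_{\log\ell}$.

Let $z=[F]$, and let $dx,dy$ be dual to $v,w$. The form $\omega_z=dx+i\,dy$ defines the Riemann surface $\Sigma_z$. Another frame at $z$ changes $\omega_z$ by a constant of modulus~$1$.

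\subsection{Cauchy--Riemann operators}
Consider the functions on $\Sigma$ that are smooth away from the cone points and constant near each of them. Let $\cD$ be the completion of this space, modulo constants, in the Hilbert norm
\[
\|u\|_z^2=\|\partial_vu\|^2+\|\partial_wu\|^2.
\]
This norm depends only on $z=[F]$, and different points give equivalent norms. For every $e\in\C^2$, the directional derivative $\partial_e\colon\cD\to L^2(\Sigma)$ is bounded, and
\begin{equation}\label{equiv}
\gamma.(\partial_eu)=\partial_{D\gamma\,e}(\gamma.u),\qquad\|\gamma.u\|_{\gamma z}=\|u\|_z.
\end{equation}
Given $F$, we write $\partial=\partial_v-i\partial_w$ and $\bar\partial=\partial_v+i\partial_w$, and we take adjoints with respect to $\|\cdot\|_z$.

\begin{lem}[cf.\ \cite{For97}]\label{CR}
The operators $\partial$ and $\bar\partial$ are isometries from $(\cD,\|\cdot\|_z)$ onto $E_z^\perp$ and $\ol E_z^\perp$, respectively. Moreover, $E_z\cap\ol E_z=\C$.
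\end{lem}

\begin{proof}
By Stokes' theorem, $\int du\wedge d\bar u=0$. So $\ip{\partial_vu}{\partial_wu}$ is real, and both operators are isometries. If $f$ is orthogonal to the range of $\partial$, then $f$ is holomorphic away from the cone points by Weyl's lemma. The form $f\omega_z$ is square-integrable, so it extends holomorphically to $\Sigma_z$. Conversely, if $f\omega_z$ is holomorphic, then $\int f\omega_z\wedge d\bar u=0$ by Stokes' theorem, that is, $f\perp\partial u$. The claim for $\bar\partial$ follows by conjugation. Finally, a function that is both holomorphic and antiholomorphic on a connected surface is constant.
\end{proof}

Let $E_z^0=E_z\cap L^2_0(\Sigma)$. We denote by $\Lambda(z)$ the cosine of the smallest angle between $E_z^0$ and $\ol E{}_z^0$, with $\Lambda(z)=0$ if $g=1$. This is the norm of Forni's second fundamental form on $V$ \cite{For02}. By Lemma~\ref{CR}, $\Lambda(z)<1$. The sum of the orthogonal projections onto the two spaces has norm at most $1+\Lambda(z)$, so
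\begin{equation}\label{angle}
\dist(f,E_z)^2+\dist(f,\ol E_z)^2\ge(1-\Lambda(z))\|f\|^2\qquad\text{for }f\in L^2_0(\Sigma).
\end{equation}

\section{A monotonicity formula along Teichm\"uller geodesics}

In this section, we show that a function which is almost invariant under two hyperbolic elements with distant axes is close to both $E_z$ and $\ol E_z$.

Let $F=(v,w)$ be a frame, $z=[F]$, and $f\in L^2(\Sigma)$. Put $p=\partial_v^*f$ and $q=\partial_w^*f$, which are elements of $\cD$. Define
\begin{gather*}
\alpha_F(f)=\|p\|_z,\qquad\beta_F(f)=\|q\|_z,\qquad\tau_z(f)^2=\alpha_F(f)^2+\beta_F(f)^2,\\
m_F(f)=\alpha_F(f)^2-\beta_F(f)^2,\qquad r_F(f)^2=\|\partial_wp\|^2+\|\partial_vq\|^2.
\end{gather*}
These quantities do not change if $F$ is replaced by $-F$, or if $(F,f)$ is replaced by $(\gamma F,\gamma.f)$; see \eqref{equiv}. We omit $f$ when it is fixed. Since $\partial^*f=p+iq$ and $\bar\partial^*f=p-iq$, Lemma~\ref{CR} gives
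\begin{equation}\label{tau}
2\tau_z(f)^2=\dist(f,E_z)^2+\dist(f,\ol E_z)^2.
\end{equation}
In particular, $\tau_z$ depends only on $z$, and $\tau_z(f)\le\|f\|$.

\begin{lem}\label{alg}
We have $\tau_z^2\le2r_F^2+2r_{F^\perp}^2$ and $|m_{F^\perp}|\le2r_F\tau_z$.
\end{lem}

\begin{proof}
Let $X=\partial_vp-\partial_wq$ and $Y=\partial_vq+\partial_wp$. Then $X+iY=\bar\partial(p+iq)$ and $X-iY=\partial(p-iq)$. By Lemma~\ref{CR} and the parallelogram law, $\|X\|^2+\|Y\|^2=\tau_z^2$. Clearly, $\|Y\|^2\le2r_F^2$. Passing from $F$ to $F^\perp$ replaces $p$ by $(p+q)/\sqrt2$ and $q$ by $(q-p)/\sqrt2$, and hence $Y$ by $-X$. So $\|X\|^2\le2r_{F^\perp}^2$, which proves the first inequality. Next,
\[
m_{F^\perp}=2\operatorname{Re}\ip pq_z=2\operatorname{Re}\big(\ip{\partial_vp}{\partial_vq}+\ip{\partial_wp}{\partial_wq}\big).
\]
Its modulus is at most $2\|p\|_z\|\partial_vq\|+2\|\partial_wp\|\|q\|_z\le2r_F\tau_z$.
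\end{proof}

\begin{lem}[Monotonicity]\label{mono}
For $t\ge0$, we have $\alpha_{F_t}\ge\alpha_F$ and $e^{-2t}\beta_F\le\beta_{F_t}\le\beta_F$. Moreover,
\[
m_{F_t}-m_F\ge(1-e^{-4t})\max\{r_F^2,\,r_{F_t}^2\}.
\]
\end{lem}

\begin{proof}
On $(\cD,\|\cdot\|_z)$, consider the positive operators $A=\partial_w^*\partial_w$ and $A'=\partial_v^*\partial_v$. Their sum is the identity. With $\theta=1-e^{-4t}$ and $c=e^{4t}-1$, we have
\[
\|u\|_{[F_t]}^2=e^{2t}\ip{(1-\theta A)u}u_z=e^{-2t}\ip{(1+cA')u}u_z.
\]
The numbers $\alpha_{F_t}$ and $\beta_{F_t}$ are the norms, with respect to $\|\cdot\|_{[F_t]}$, of the functionals $u\mapsto e^t\ip up_z$ and $u\mapsto e^{-t}\ip uq_z$. Therefore,
\[
\alpha_{F_t}^2=\ip{(1-\theta A)^{-1}p}p_z,\qquad\beta_{F_t}^2=\ip{(1+cA')^{-1}q}q_z.
\]
For $0\le x\le1$, we have $(1-\theta x)^{-1}\ge1+\theta x$ and $e^{-4t}\le(1+cx)^{-1}\le1-\theta x$. Hence,
\[
\alpha_{F_t}^2\ge\alpha_F^2+\theta\|\partial_wp\|^2,\qquad e^{-4t}\beta_F^2\le\beta_{F_t}^2\le\beta_F^2-\theta\|\partial_vq\|^2.
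\]
This gives everything except the bound involving $r_{F_t}$. For that bound, run the geodesic backwards from the frame $(e^{-t}w,-e^tv)$. Reversing a frame in this way changes the sign of $m$ and preserves $r$.
\end{proof}

\begin{prop}\label{two}
Let $\gamma_1,\gamma_2\in\Aff^+(\Sigma)$ have hyperbolic derivatives with dilatations at least $\sqrt2$ and axes at distance at least $1$. Then the axis of $\gamma_1$ contains a segment $I$, whose length is the translation length of $\gamma_1$, such that
\[
\tau_z(f)\le300\max_{i=1,2}\|\gamma_i.f-f\|\qquad\text{for all $z\in I$ and $f\in L^2(\Sigma)$}.
\]
\end{prop}

\begin{proof}
Let $z_1,z_2$ be the feet of the common perpendicular of the two axes. Choose frames $F^1,F^2$ at these points so that the frames $G^i=(F^i)^\perp$ satisfy $G^2=G^1_t$, where $t=d(z_1,z_2)/2\ge1/2$. Then $F^i$ is tangent to the axis of $\gamma_i$. After replacing $\gamma_i$ by its inverse if necessary, $\gamma_iF^i=\pm F^i_{t_i}$ with $e^{t_i}\ge\sqrt2$. Let $I$ be the segment from $z_1$ to $\gamma_1z_1$. Fix $f$, and put
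\[
\delta=\max_i\|\gamma_i.f-f\|,\qquad\tau=\max_i\tau_{z_i}(f),\qquad r=\max_ir_{F^i}(f).
\]

We first apply Lemma~\ref{mono} along the axes. The Hermitian form $m_{F^i}$ is dominated by the seminorm $\tau_{z_i}\le\|\cdot\|$, and $\|\gamma_i^{-1}.f-f\|\le\delta$. So
\[
\tfrac34\,r_{F^i}(f)^2\le m_{\gamma_iF^i}(f)-m_{F^i}(f)=m_{F^i}(\gamma_i^{-1}.f)-m_{F^i}(f)\le2\tau\delta+\delta^2.
\]
We then apply it along the common perpendicular. Together with the second inequality of Lemma~\ref{alg}, it gives
\[
(1-e^{-2})\,r_{G^i}^2\le m_{G^2}-m_{G^1}\le4r\tau,
\]
so $r_{G^i}^2\le5r\tau$. The first inequality of Lemma~\ref{alg} now yields $\tau^2\le2r^2+10r\tau$. Hence, $\tau\le(5+\sqrt{27})r$, and
\[
\tau^2\le104\,r^2\le139(2\tau\delta+\delta^2).
\]
It follows that $\tau\le279\delta$.

Finally, let $z=[F^1_s]$ with $0\le s\le t_1$. By Lemma~\ref{mono}, $\beta_{F^1_s}(f)\le\beta_{F^1}(f)$ and
\[
\alpha_{F^1_s}(f)\le\alpha_{\gamma_1F^1}(f)=\alpha_{F^1}(\gamma_1^{-1}.f)\le\alpha_{F^1}(f)+\delta.
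\]
Thus, $\tau_z(f)\le\tau+\delta\le280\delta$.
\end{proof}

\section{Non-amenable affine groups act with spectral gap}

\subsection{Short words with distant axes}
To apply Proposition~\ref{two} with an absolute constant, we need the following lemma. Statements of this kind are familiar from the study of uniform growth; see \cite{BF}. We give a direct proof from J{\o}rgensen's inequality \cite{Jor}: if $A,B\in\SL_2(\R)$ generate a non-elementary discrete group, then
\[
|\tr^2A-4|+|\tr[A,B]-2|\ge1.
\]

\begin{lem}\label{words}
Let $S\subseteq\SL_2(\R)$ be a symmetric set that contains $1$ and generates a non-elementary discrete group. Then $S^{132}$ contains two hyperbolic elements with dilatations at least $\sqrt2$ and axes at distance at least $1$.
\end{lem}

\begin{proof}
The set $S^4$ contains a hyperbolic element. Indeed, if $S$ does not, choose a non-central $s\in S$, and choose $s'\in S$ that moves the unique fixed point of $s$ in $\HH\cup\partial\HH$. A direct computation gives $\tr[s,s']>2$.

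Now let $\gamma$ be any hyperbolic element of the group, and choose $s\in S$ that does not preserve its axis. After conjugation, $\gamma=\pm\operatorname{diag}(\ell,\ell^{-1})$ with $\ell>1$. Write $s=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, $\gamma'=s\gamma s^{-1}$, and $\eta=(\ell-\ell^{-1})^2$. By discreteness, $\gamma$ and $\gamma'$ have no common fixed point. So $abcd\ne0$, and $\langle\gamma,\gamma'\rangle$ is non-elementary. We have
\begin{equation}\label{traces}
\tr(\gamma\gamma')=2+ad\,\eta,\qquad\tr(\gamma\gamma'^{-1})=2-bc\,\eta,\qquad\tr[\gamma,\gamma']=2+abcd\,\eta^2.
\end{equation}

We first take $\gamma\in S^4$. Since $[\gamma,s]=\gamma\gamma'^{-1}$, J{\o}rgensen's inequality for $(\gamma,s)$ reads $\eta+|bc|\eta\ge1$. If $\eta\ge1/2$, then $\ell\ge\sqrt2$. Otherwise, $|bc|\eta\ge1/2$, and as $ad=1+bc$, one of the first two traces in \eqref{traces} is at least $5/2$. In either case, $S^{10}$ contains a hyperbolic element of dilatation at least $\sqrt2$.

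We now take this element as $\gamma$, and choose $s$ accordingly. Let $x=\min\{|ad|,|bc|\}$, so that $\max\{|ad|,|bc|\}\le x+1$. Each of the pairs $(\gamma\gamma'^{\pm1},\gamma)$ generates $\langle\gamma,\gamma'\rangle$ and has commutator trace $\tr[\gamma,\gamma']$. For the appropriate sign, J{\o}rgensen's inequality and \eqref{traces} give
\[
1\le x\eta(x\eta+4)+x(x+1)\eta^2.
\]
Recall that $\eta<\ell^2$ and $\ell^2\ge2$. If $x\le1/(4\ell^4)$, the right-hand side is at most $33/64+17/64<1$. Hence, $x>1/(4\ell^4)$.

In the upper half-plane, the axis of $\gamma'$ has endpoints $a/c$ and $b/d$. Their moduli differ by a factor of at most $1+1/x\le1+4\ell^4\le\ell^9$. So this axis lies in a region $\{R\le|\zeta|\le\ell^9R\}$, and its image under $\gamma^6$ lies in $\{|\zeta|\ge\ell^{12}R\}$. These regions are at distance $3\log\ell>1$. The elements $\gamma'\in S^{12}$ and $\gamma^6\gamma'\gamma^{-6}\in S^{132}$ are as required.
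\end{proof}

\subsection{The spectral gap}
The next result implies Theorem~\ref{C}, apart from the optimality of the codimension, which is Proposition~\ref{chain}.

\begin{thm}\label{segment}
Let $S\subseteq\Aff^+(\Sigma)$ be a finite set generating a non-amenable group. There are $\gamma_1\in\langle S\rangle$ with hyperbolic derivative and a segment $I$ of its axis, of length equal to the translation length of $\gamma_1$, such that \eqref{main} holds for all $z\in I$. In particular,
\[
\kappa(S)\ge10^{-5}\sqrt{1-\Lambda(z)}>0\qquad\text{for all }z\in I.
\]
\end{thm}

\begin{proof}
We may assume that $S$ is symmetric and contains $1$. Lemma~\ref{words}, applied to $D(S)$, gives $\gamma_1,\gamma_2\in S^{132}$ satisfying the hypotheses of Proposition~\ref{two}. We have $\|\gamma_i.f-f\|\le132\max_{s\in S}\|s.f-f\|$. Since $2(300\cdot132)^2<10^{10}$, inequality \eqref{main} follows from \eqref{tau}. The bound on $\kappa(S)$ then follows from \eqref{angle}.
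\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion follows from Theorem~\ref{segment} and Lemma~\ref{lower}. For the second, we may assume that $\Gamma$ is non-amenable. Put
\[
c(z)=\inf\{\tau_z(f):f\in L^2_0(\Sigma),\ \|f\|=1\}.
\]
This function is $\Gamma$-invariant, and it is positive by \eqref{angle} and \eqref{tau}. By Lemma~\ref{mono}, $c(z')\ge e^{-d(z,z')}c(z)$, so $c$ has a positive infimum on every compact set.

The Fuchsian group $D(\Gamma)$ is finitely generated, so its convex core is the union of a compact set and finitely many cusp regions. No closed geodesic lies inside a cusp region. Hence, there is a compact set $K\subseteq\HH$ such that the axis of every hyperbolic element of $D(\Gamma)$ meets $\Gamma K$. For $S\subseteq\Gamma$, the segment $I$ of Theorem~\ref{segment} therefore meets $\Gamma K$. By \eqref{main} and \eqref{tau}, $\kappa(S)\ge10^{-5}\inf_Kc$.
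\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The flat metric is geodesic, its area measure is Ahlfors regular, and affine maps are Lipschitz. For such actions, spectral gap implies that the levels of the warped cone are uniformly quasi-isometric to an expander; see \cite{Vig,Saw} and \cite[Section~5]{AKLS}. The action has a free orbit, so this expander is of Margulis type in the sense of \cite{AKLS}. By \cite[Section~7]{AKLS}, no expander of Margulis type embeds coarsely into one of Selberg type.
\end{proof}

\begin{rem}
Theorem~\ref{A} also holds for half-translation surfaces. Indeed, affine maps lift to the orientation double cover, and functions pull back to it.
\end{rem}

\section{Two obstructions to a uniform gap}

In this section, we show that the uniformity in Theorems~\ref{A} and~\ref{C} cannot be improved. Recall that if a translation surface decomposes in some direction into cylinders of commensurable moduli, then it has an affine multi-twist in this direction \cite{Vee}. The multi-twist has parabolic derivative and preserves every leaf of every cylinder. Two multi-twists in different directions generate a non-amenable group.

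\begin{prop}\label{chain}
For every $g>1$ and $\varepsilon>0$, there are an origami $\Sigma$ of genus $g$, horizontal and vertical multi-twists $a$ and $b$, and a subspace $U\subseteq L^2_0(\Sigma)$ of dimension $g-1$ such that $a.f=f$ and $\|b.f-f\|\le\varepsilon\|f\|$ for all $f\in U$.
\end{prop}

\begin{proof}
Let $n\ge g$, and take $g$ copies of $\R^2/\Z^2$. For $1\le j<g$, slit the $j$th and $(j+1)$st copies along $[0,1/n]\times\{j/n\}$, and glue them crosswise. The result has genus $g$ and is tiled by squares of side $1/n$. Let $U$ consist of the functions of mean zero that are constant on each copy.

Every regular horizontal leaf stays in one copy, so $a$ fixes $U$ pointwise. The same holds for vertical leaves outside the $b$-invariant region $\{0\le x\le1/n\}$. The restriction of $f\in U$ to this region has norm $n^{-1/2}\|f\|$. Hence, $\|b.f-f\|\le2n^{-1/2}\|f\|$.
\end{proof}

Every subspace of $L^2_0(\Sigma)$ of codimension less than $g-1$ meets $U$ non-trivially. This completes the proof of Theorem~\ref{C}.

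Our second example is one of the surfaces with infinitely generated Veech group found by Hubert and Schmidt \cite{HS}.

\begin{prop}\label{infgen}
There is a translation surface $\Sigma$ of genus $4$ with finite sets $S_n\subseteq\Aff^+(\Sigma)$, each generating a non-amenable group, such that $\kappa(S_n)\to0$.
\end{prop}

\begin{proof}
Let $\phi$ be the golden ratio. Let $Y$ be obtained from $([0,\phi]\times[0,1])\cup([0,1]\times[0,\phi])$ by gluing opposite sides. It has genus $2$ and one cone point $o$. In every direction with slope in $\Q(\sqrt5)$, it decomposes into cylinders of commensurable moduli \cite[Appendix]{McM}.

There is a vertical multi-twist $T$ that acts on the cylinder $[0,1]\times\R/\phi\Z$ by $(x,y)\mapsto(x,y+\phi x)$. Since $\phi$ is irrational, the $T$-orbit of $P=(1/\phi,1/2)$ contains points $P_n=(1/\phi,y_n)$ with $y_n\in\Q(\sqrt5)\cap(0,1)$ and $y_n\to0$.

These points lie in the horizontal cylinder $C=\R/\phi\Z\times[0,1]$. In its universal cover, let $\Delta_n$ be the triangle with vertices $(0,0)$, $(2\phi,0)$, and $P_n$. Its area is $\phi y_n$. Its non-horizontal sides project to arcs $I_n$ and $J_n$ from $o$ to $P_n$, with distinct slopes in $\Q(\sqrt5)$.

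Let $\Sigma_n$ be two copies of $Y$ glued crosswise along $I_n$. It has genus $4$. Let $f_n$ be equal to $1$ on one copy and $-1$ on the other. Let $N_n\colon Y\to\Z$ count the preimages of a point in $\Delta_n$, with $N_n=0$ outside $C$. The base of $\Delta_n$ covers the bottom of $C$ exactly twice. So the parity of $N_n$ changes only across $I_n$ and $J_n$, and $f_n'=(-1)^{N_n}f_n$ is locally constant off the preimage of $J_n$. Both $f_n$ and $f'_n$ change sign under the deck transformation, and $\|f_n-f_n'\|\to0$.

The arc $J_n$ lies on a separatrix, so it misses the open cylinders of $Y$ in its direction. Each of these cylinders therefore lifts to two isometric copies, and $f_n'$ is constant on each copy. Hence, $\Sigma_n$ has a multi-twist $b_n$ in this direction, and $b_n.f_n'=f_n'$. In the same way, there is a multi-twist $a_n$ in the direction of $I_n$ with $a_n.f_n=f_n$. Thus, $\kappa(\{a_n,b_n\})\le2\|f_n-f_n'\|\to0$.

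Finally, a power of $T$ identifies $\Sigma_n$ affinely with one of the finitely many double covers of $Y$ branched over $o$ and $P$. One of these covers occurs infinitely often, and we take it as $\Sigma$.
\end{proof}

\section{The essential spectrum}\label{ess}

From now on, $g>1$. Fix a frame $F=(v,w)$, and write $e=v-iw$ and $E=E_{[F]}$. Then $\partial=\partial_e$ and $\bar\partial=\partial_{\bar e}$. Consider Forni's partial isometry
\[
B=\bar\partial\,\partial^*\colon L^2(\Sigma)\to L^2(\Sigma).
\]
By Lemma~\ref{CR}, $B\partial=\bar\partial$ and $B^*\bar\partial=\partial$. The operators $1-B^*B$ and $1-BB^*$ are the orthogonal projections onto $E$ and $\ol E$.

For $\gamma\in\Aff^+(\Sigma)$, write $D\gamma\,e=ae+b\bar e$, so that $|a|^2-|b|^2=1$. Put
\[
\psi_\gamma(\zeta)=\frac{\bar b+\bar a\zeta}{a+b\zeta}.
\]
We show that, up to finite rank, $B$ behaves like a homogeneous operator in the sense of \cite{BM}.

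\begin{lem}\label{cov}
We have $\pi(\gamma)B\pi(\gamma)^{-1}(a+bB)=\bar b+\bar aB$ on $E^\perp$. In particular, $\pi(\gamma)B\pi(\gamma)^{-1}-\psi_\gamma(B)$ has rank at most $g$.
\end{lem}

\begin{proof}
Let $B'=\pi(\gamma)B\pi(\gamma)^{-1}$. By \eqref{equiv}, $B'\partial_{D\gamma\,e}=\partial_{D\gamma\,\bar e}$. This says that $B'(a+bB)\partial=(\bar b+\bar aB)\partial$. The range of $\partial$ is $E^\perp$, and $a+bB$ is invertible because $|b|<|a|$.
\end{proof}

\begin{lem}\label{amen}
Let $\sigma$ be a homomorphism from $\Aff^+(\Sigma)$ to the unitary group of a unital $C^*$-algebra. Suppose that some unitary $U$ satisfies $\sigma(\gamma)U\sigma(\gamma)^{-1}=\psi_\gamma(U)$ for all $\gamma$. Then $\|\sigma(\mu)\|\le\|\lambda(\mu)\|$ for all $\mu\in\C[\Aff^+(\Sigma)]$.
\end{lem}

\begin{proof}
Identify the projective line of $(\R^2)^*$ with the unit circle $\mathbb S^1$ by $\xi\mapsto\xi(\bar e)/\xi(e)$. Then $\psi_\gamma$ is the map $\xi\mapsto\xi\circ D\gamma$. So $\sigma$ and the functional calculus of $U$ form a covariant representation for the projective action of $\Aff^+(\Sigma)$ on $\mathbb S^1$. A discrete subgroup of $\SL_2(\R)$ acts amenably on the projective line \cite[Theorem~5.4.1]{BO}, and this is not affected by the finite kernel of $D$. For an amenable action, the full and reduced crossed products agree \cite[Theorem~4.3.4]{BO}. In the reduced crossed product, $\mu$ has norm $\|\lambda(\mu)\|$.
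\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The image of $B$ in the Calkin algebra is unitary. By Lemmas~\ref{cov} and~\ref{amen}, the essential norm of $\pi(\mu)$ is at most $\|\lambda(\mu)\|$. Lemma~\ref{lower} gives equality. As this holds for all $\mu$, the representation $\pi$ induces an embedding of the reduced $C^*$-algebra into the Calkin algebra. Embeddings of unital $C^*$-algebras preserve spectra, and passing to $\pi_0$ removes only one dimension. This proves (i).

The space $\cK$ is invariant because $\gamma.E_z=E_{\gamma z}$. As $\zeta$ ranges over the unit disc, $\partial+\zeta\bar\partial=(1+\zeta B)\partial$ ranges, up to scalars, over the operators $\partial$ attached to all points of $\HH$. By Lemma~\ref{CR}, the spaces $E_z$ are thus the spaces $(1+\bar\zeta B^*)^{-1}E$. Likewise, the spaces $\ol E_z$ are the spaces $(1+\zeta B)^{-1}\ol E$. Expanding in power series, we see that $\cK$ is the closed span of the spaces $B^{*n}E$ and $B^n\ol E$ for $n\ge0$.

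We have $BE=0$, and $BB^*f\in f+\ol E$ for every $f$. Hence, $B\cK\subseteq\cK$, and by symmetry $B^*\cK\subseteq\cK$. So $B$ restricts to a unitary operator on $\cK^\perp$. Since $\cK^\perp\subseteq E^\perp$, Lemma~\ref{cov} shows that this restriction satisfies the hypothesis of Lemma~\ref{amen}. This proves (ii).
\end{proof}

\section{Ramanujan actions}

\subsection{Matrix coefficients and cohomology}
Consider the Hermitian form $(h,h')=\frac i2\int h\wedge\ol{h'}$ on $H^1(\Sigma;\C)$. For $z\in\HH$, we have the Hodge decomposition $V=V_z^{1,0}\oplus V_z^{0,1}$. The form is positive on the first summand and negative on the second, and changing its sign on the second gives the Hodge norm. Multiplication by $\omega_z$ is an isometry from $E_z^0$ onto $V_z^{1,0}$. In this section, operator norms on $V$ and $\R^2$ are taken with respect to $z$. Changing $z$ changes $W_\Gamma$ by a bounded factor.

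Let $M_z(\gamma)$ be the compression of $\pi(\gamma)$ to $E_z^0$. It is a square matrix of size $g-1$.

\begin{lem}\label{coeff}
For $f,f'\in E_z^0$, put $h=f\omega_z$ and $h'=f'\omega_z$. Then
\begin{equation}\label{exact}
\ip{f\circ\gamma}{f'}=\frac{(\gamma^*h,h')}{(\gamma^*\omega_z,\omega_z)}.
\end{equation}
Consequently,
\[
\frac12\,\frac{\|\gamma^*|_V\|}{\|D\gamma\|}\le\|M_z(\gamma)\|\le2\,\frac{\|\gamma^*|_V\|}{\|D\gamma\|}.
\]
\end{lem}

\begin{proof}
Write $\gamma^*\omega_z=a\omega_z+b\ol\omega_z$, so that $a=(\gamma^*\omega_z,\omega_z)$. Since $\gamma$ is quasiconformal, $\gamma^*h=(f\circ\gamma)(a\omega_z+b\ol\omega_z)$ is a closed square-integrable form representing the pulled-back class. Wedging it with $\ol{h'}$ and integrating gives \eqref{exact}.

We have $|a|\le\|D\gamma\|=|a|+|b|\le2|a|$. Let $A$ and $A'$ be the components of $\gamma^*$ that map $V_z^{1,0}$ to $V_z^{1,0}$ and to $V_z^{0,1}$. Since $\gamma^*$ preserves the form, $A^*A-A'^*A'=1$. Since it is real, $\|A\|\le\|\gamma^*|_V\|\le\|A\|+\|A'\|\le2\|A\|$. Finally, $\|M_z(\gamma)\|=\|M_z(\gamma^{-1})\|=\|A\|/|a|$ by \eqref{exact}.
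\end{proof}

If $T$ is a positive operator, then its norm on an invariant subspace spanned by a set of unit vectors $f$ is
\begin{equation}\label{moments}
\sup_f\ \lim_{n\to\infty}\ip{T^nf}f^{1/n}.
\end{equation}
This follows from the spectral theorem. We apply it to $\cK\cap L^2_0(\Sigma)$, which is spanned by the spaces $E_z^0$ and $\ol E{}_z^0$. For real $\mu$, complex conjugation commutes with $\pi(\mu)$. So Theorem~\ref{D} gives the following formula, whose second term is determined by the action on cohomology through \eqref{exact}.

\begin{cor}\label{formula}
Let $\mu\in\R[\Aff^+(\Sigma)]$ and $\nu=\mu^**\mu$. Then
\[
\|\pi_0(\mu)\|=\max\Big\{\|\lambda(\mu)\|,\ \sup_{z\in\HH}\ \limsup_{n\to\infty}\Big\|\sum_\gamma\nu^{*n}(\gamma)M_z(\gamma)\Big\|^{1/2n}\Big\}.
\]
\end{cor}

The passage between norms and square sums of coefficients in the next proof follows \cite{Haa,CHH}.

\begin{thm}\label{crit}
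For a finitely generated group $\Gamma\le\Aff^+(\Sigma)$, the following are equivalent:
\begin{enumerate}[(i)]
\item the action of $\Gamma$ is Ramanujan;
\item $W_\Gamma$ grows at most polynomially;
\item $W_\Gamma$ grows subexponentially;
\item $\|\pi_0(\mu)\|=\|\lambda(\mu)\|$ for all $\mu\in\C[\Gamma]$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Passing to $\mu^**\mu$, we get $\|\pi_0(\mu)\|=\|\lambda(\mu)\|$ for all $\mu\ge0$. Since $\Gamma$ is virtually free, there is a polynomial $Q$ such that $\|\lambda(\mu)\|\le Q(n)\|\mu\|_2$ whenever $\mu$ is supported in the ball of radius $n$ \cite{Haa,Jol}. Splitting a complex $\mu$ into four non-negative parts gives $\|\pi_0(\mu)\|\le4Q(n)\|\mu\|_2$.

For unit vectors $f,f'\in E_z^0$, let $\mu(\gamma)=\ol{\ip{\gamma.f}{f'}}$ on this ball. Then
\[
\|\mu\|_2^2=\ip{\pi_0(\mu)f}{f'}\le4Q(n)\|\mu\|_2.
\]
So $\|\mu\|_2\le4Q(n)$. Summing over an orthonormal basis and using Lemma~\ref{coeff}, we obtain (ii). Clearly, (ii) implies (iii), and (iv) implies (i).

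Assume (iii). Let $\mu$ be supported in the ball of radius $R$, and let $\nu=\mu^**\mu$. For a unit vector $f$ in $E_z^0$ or in $\ol E{}_z^0$, the Cauchy--Schwarz inequality and Lemma~\ref{coeff} give
\[
\ip{\pi(\nu)^nf}f\le2\|\nu^{*n}\|_2\,W_\Gamma(2Rn)^{1/2}\le\|\lambda(\mu)\|^{2n}e^{o(n)}.
\]
By \eqref{moments}, the norm of $\pi_0(\mu)$ on $\cK\cap L^2_0(\Sigma)$ is at most $\|\lambda(\mu)\|$. Now (iv) follows from Theorem~\ref{D}.
\end{proof}

\subsection{Lattice surfaces}
Suppose that $D(\Gamma)$ is a lattice. There is a constant $\chi\ge0$ such that for almost every frame $F$, the identity map of $V$, from the Hodge norm at $[F]$ to that at $[F_t]$, has norm $e^{\chi t+o(t)}$ as $t\to\infty$. This constant is the second Kontsevich--Zorich exponent of the Teichm\"uller curve of $\Sigma$. We use two known results.

\begin{itemize}
\item If $\chi=0$, then $\Sigma$ lies in the $\GL_2^+(\R)$-orbit of the Eierlegende Wollmilchsau or of the Ornithorynque; see \cite{Mol} and \cite[Theorem~1.3]{AN}.
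\item For these two surfaces, $\Aff^+(\Sigma)$ acts on $V$ through a finite group \cite{MY}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{E}]
The first assertion is part of Theorem~\ref{crit}. Recall that $d(z,\gamma z)=2\log\|D\gamma\|$. By discreteness, $O(T^2)$ elements of $\Gamma$ satisfy $\|D\gamma\|\le T$. Also, $\|D\gamma\|\le e^{O(|\gamma|)}$. So if $\Gamma$ acts on $V$ through a finite group, then $W_\Gamma(n)=O(n)$. It remains to show that $W_\Gamma$ is not polynomially bounded when $D(\Gamma)$ is a lattice and $\chi>0$.

By Sullivan's logarithm law \cite{Sul}, almost every frame $F$ satisfies $d([F_t],\Gamma z)\le2\log t$ for all large $t$. By the theorems of Fubini and Egorov, we can choose $z$, not fixed by any elliptic element, and a set $\Theta$ of frames at $z$ of positive angular measure, with the following properties. The estimate defining $\chi$ holds uniformly on $\Theta$. Moreover, for $F\in\Theta$ and every integer $k\ge1$, there is $\gamma_k=\gamma_k(F)\in\Gamma$ with
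\begin{equation}\label{track}
d([F_k],\gamma_kz)\le2\log k+C.
\end{equation}
Here and below, $C$ denotes constants independent of $F$ and $k$.

Hodge norms at two points at distance $d$ differ by a factor of at most $e^{d/2}$. Hence, uniformly on $\Theta$,
\[
\|D\gamma_k\|=e^{k+o(k)},\qquad\|\gamma_k^*|_V\|=e^{\chi k+o(k)}.
\]
The circle of radius $2k$ about $z$ has length comparable to $e^{2k}$. So by \eqref{track}, a given element equals $\gamma_k(F)$ only for a set of $F$ of measure at most $e^{-2k+o(k)}$. The elements $\gamma_k(F)$ with $F\in\Theta$ therefore take at least $e^{2k+o(k)}$ distinct values.

We now bound their word length. The Dirichlet polygon centred at $z$ has finitely many sides, and every orbit point other than $z$ is moved strictly closer to $z$ by some side pairing. There are at most $Ce^R$ orbit points within distance $R$ of $z$, and $\ker D$ is finite. Hence, $|\gamma|\le Ce^{d(z,\gamma z)}$ for all $\gamma\in\Gamma$. By \eqref{track}, $|\gamma_j^{-1}\gamma_{j+1}|\le Cj^4$, so $|\gamma_k|\le Ck^5$. Altogether,
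\[
W_\Gamma(Ck^5)\ge e^{2k+o(k)}\,e^{2(\chi-1)k+o(k)}=e^{2\chi k+o(k)},
\]
which is not polynomially bounded in $k$.
\end{proof}

\begin{rem}
The actions on the staircases of genus $g>1$ in \cite{AKLS} have derivative group $\langle\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)\rangle$, which is a lattice. A staircase has one cone point, while the two exceptional origamis have several. So none of these actions is Ramanujan.
\end{rem}

\end{document}
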